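\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,a4wide}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Po}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Span}{Span}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{question}{Question}

\begin{document}

\title[Exact Gabor systems in several variables]
{Exact Gabor systems in several variables: incompleteness and
unboundedness of the biorthogonal system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A complete and minimal system of time-frequency shifts of the Gaussian in
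$L^2(\R)$ is known to have a complete biorthogonal system and to admit
spectral synthesis up to a one-dimensional defect. We show that both
statements fail in $L^2(\R^d)$ for every $d\ge2$, even for separated sets of
shifts. Any finite-dimensional subspace is the orthogonal complement of such
a biorthogonal system, and both defects may be infinite. We also prove that,
in any dimension, the system biorthogonal to a complete and minimal Gabor
system with a well localized window is unbounded. In particular, such a
window does not generate a Schauder basis for any set of shifts.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Statement of the problem}
For $w=(x,\xi)\in\R^{2d}$ put $\pi(w)\psi(t)=e^{2\pi i\xi\cdot t}\psi(t-x)$.
A window $\psi\in L^2(\R^d)$ and a set $\Lambda\subset\R^{2d}$ define the
{\it Gabor system} $\G(\psi,\Lambda)=\{\pi(\lambda)\psi\}_{\lambda\in\Lambda}$.
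If this system is {\it exact}, that is, complete and minimal, it has a unique
biorthogonal system $\{\gamma_\lambda\}$, and each $f\in L^2(\R^d)$ has a
formal {\it Gabor series}
$$
f\sim\sum_{\lambda\in\Lambda}\langle f,\gamma_\lambda\rangle\,\pi(\lambda)\psi .
$$
The series determines $f$ precisely when $\{\gamma_\lambda\}$ is complete.
The classical window is the Gaussian $\varphi(t)=2^{d/4}e^{-\pi|t|^2}$.

\begin{question}
Let $\G(\varphi,\Lambda)$ be exact in $L^2(\R^d)$. Is every function
determined by its Gabor series? Can the system be a Schauder basis?
\end{question}

For $d=1$ the answers are known. R.M. Young \cite{Y} proved that the system
biorthogonal to an exact system of exponentials on an interval is complete.
A. Baranov and Yu. Belov \cite{BB} developed a method for treating this
property in spaces of entire functions of one variable. Belov \cite{B} then
proved that Gaussian Gabor series in $L^2(\R)$ determine the function; see
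\cite{BBB1} for weighted Fock spaces. Baranov, Belov and A. Borichev
\cite{BBB2} showed that, for $d=1$ and any partition
$\Lambda=\Lambda'\cup\Lambda''$, the {\it mixed system}
\begin{equation}\label{mixed}
\{\pi(\lambda)\varphi\}_{\lambda\in\Lambda'}\cup
\{\gamma_\lambda\}_{\lambda\in\Lambda''}
\end{equation}
has at most one-dimensional orthogonal complement. The absence of Gaussian
Schauder bases in $L^2(\R)$ follows from \cite{SS}.

These proofs use the fact that zeros of an entire function of one variable
can be divided out, and to our knowledge the Question has remained open for
$d\ge2$. The closest result concerns exponentials. J. Ortega-Cerd\`a
\cite[Section 9]{OC} constructed an exact system of exponentials on any
bounded convex domain whose biorthogonal functions are supported in the John
ellipsoid; they are thus incomplete unless the domain is an ellipsoid.
Gaussian systems have no such support obstruction, and our construction is
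different. We answer both parts of the Question in the negative for all
$d\ge 2$.

\subsection{Main theorems}
A set is {\it $\kappa$-separated} if the distances between its points are at
least $\kappa$, and {\it separated} if this holds for some $\kappa>0$.

\begin{theorem}\label{main1}
Let $d\ge2$. For every finite-dimensional subspace $M\subset L^2(\R^d)$ there
is a separated set $\Lambda$ such that $\G(\varphi,\Lambda)$ is exact and the
orthogonal complement to its biorthogonal system equals $M$. There is also a
separated $\Lambda$ such that $\G(\varphi,\Lambda)$ is exact and this
complement is infinite-dimensional.
\end{theorem}

Thus {\it every} function in $L^2(\R^d)$, $d\ge2$, has identically zero Gabor
series with respect to some exact Gaussian system. The theorem of \cite{BBB2}
is not restored by assuming that the biorthogonal system is complete.

\begin{theorem}\label{main2}
Let $d\ge2$. There is a separated set $\Lambda=\Lambda'\cup\Lambda''$,
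$\Lambda'\cap\Lambda''=\emptyset$, such that $\G(\varphi,\Lambda)$ is exact,
its biorthogonal system is complete, and the mixed system \eqref{mixed} has
infinite-dimensional orthogonal complement.
\end{theorem}

The reason is that, in several variables, spans of Gaussians can imitate
arbitrary subspaces. This is false for $d=1$ (see Remark \ref{dimone}).

\begin{theorem}\label{main3}
Let $d\ge2$. Every orthogonal projection in $L^2(\R^d)$ is a strong limit of
orthogonal projections onto the spans of finite systems $\G(\varphi,X_n)$.
The sets $X_n$ can be taken $\kappa$-separated, with $\kappa>0$ depending only
on $d$, and such that $\dist(0,X_n)\to\infty$.
\end{theorem}

\subsection{Bounded biorthogonal systems}
If $\sup_\lambda\|\gamma_\lambda\|<\infty$, then the biorthogonal system is
complete (see \eqref{expand}). One might therefore try to save the uniqueness
theorem by adding this assumption. It turns out that it is never satisfied.

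\begin{theorem}\label{main4}
Let $d\ge1$ and let $\psi\in L^2(\R^d)$ satisfy
\begin{equation}\label{loc}
\int_{\R^{2d}}(1+|w|)\,|\langle\psi,\pi(w)\varphi\rangle|\,dw<\infty .
\end{equation}
If $\G(\psi,\Lambda)$ is exact, then $\sup_\lambda\|\gamma_\lambda\|=\infty$.
In particular, there is no $\Lambda\subset\R^{2d}$ for which
$\G(\psi,\Lambda)$, in some order, is a Schauder basis of $L^2(\R^d)$.
\end{theorem}

All Schwartz functions satisfy \eqref{loc}. The assertion about the norms
becomes false if $1+|w|$ is replaced by $(1+|w|)^s$ with $s<1$ (Remark
\ref{sharp}). Theorem \ref{main4} is a Balian--Low type theorem. The earlier
results of this kind known to us concern exact systems and Schauder bases over
lattices \cite{DJ,HP,NO}, or Riesz bases over arbitrary sets \cite{AFK,GOR}.
Some localization is needed even to exclude Schauder bases, since
D. Freeman, L. Liehr and M.A. Taylor \cite{FLT} recently constructed a
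Schauder basis of $L^2(\R)$ consisting of translates of one function.

\subsection{The Fock space and generating functions}
Let $\F_d$ be the space of entire functions on $\C^d$ with
$\|f\|^2=\pi^{-d}\int|f|^2e^{-|z|^2}<\infty$. The functions
$z^\alpha/\sqrt{\alpha!}$ form an orthonormal basis, and the reproducing
kernels are $k_\lambda(z)=e^{z\cdot\overline\lambda}$. The Bargmann transform
maps $L^2(\R^d)$ unitarily onto $\F_d$ and takes $\pi(x,\xi)\varphi$ to a
multiple of the kernel at $\sqrt\pi(x-i\xi)$ \cite[Section 3.4]{G}. We may
therefore prove Theorems \ref{main1}--\ref{main3} for kernels in $\F_d$. For
$X\subset\C^d$ put
$$
K(X)=\overline{\Span}\{k_\lambda:\lambda\in X\},\qquad
I(X)=K(X)^\perp=\{f\in\F_d: f|_X=0\}.
$$

Part of our construction resembles the method of \cite{BB}. There, a vector orthogonal to a
system is encoded by an entire function $S$, obtained on division by a
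generating function $G$, and growth estimates reduce $S$ to a polynomial.
Counterexamples are produced by fixing the orthogonal vector first and then
designing $G$ on widely separated scales.

In several variables there is no single generating function. We use instead
$N$ generating polynomials $G_1,\dots,G_N$ of the first variable, one for each
biorthogonal function already constructed. Their zeros mark parallel complex
hyperplanes, on each of which only one of the $N$ functions survives. A vector
orthogonal to the new kernels is then encoded by $N$ quotients
$S_1,\dots,S_N$, and a growth estimate, as in \cite{BB}, applies to each of them. This
is done in Sections 2 and 3, and Theorems \ref{main1} and \ref{main2} are
deduced in Section 4. Section 5 is independent of these sections. It combines
the commutator argument of G. Battle \cite{Bat} with a logarithmic cut-off and
with counting over large balls in the spirit of \cite{RS}.

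We write $P_E$ for the orthogonal projection onto $E$, and $U\lesssim V$ if
$U\le CV$ with $C$ independent of the varying parameters. Recall that a weakly
convergent sequence in $\F_d$ converges uniformly on compact sets.

\section{Generating polynomials in one variable}

Fix integers $N\ge2$ and $D\ge0$. For a large integer $L$ put
$$
m=(N-1)L,\qquad n=m^2,\qquad \rho=\big(n!\,n^{D+1/2}\big)^{1/(2n)},\qquad
r_k=\rho\exp\Big(\frac{2k-m-1}{4m}\Big),\quad 1\le k\le m .
$$
Then $\prod_k r_k=\rho^m$ and $e^{-1/4}<r_k/\rho<e^{1/4}$. By Stirling's
formula,
\begin{equation}\label{stir}
n\log(m/\rho)=n/2+O(\log n),
\end{equation}
so that $\rho/m\to e^{-1/2}$ as $L\to\infty$. With $\omega=e^{2\pi i/N}$ define
$$
T_j=\bigcup_{k=1}^m\{x\in\C: x^L=\omega^jr_k^L\},\qquad
T=\bigcup_{j=1}^NT_j,\qquad
G_j(x)=\prod_{\tau\in T\setminus T_j}\Big(1-\frac x\tau\Big).
$$
The sets $T_1,\dots,T_N$ are disjoint, $\deg G_j=n$ and $\#T=Nn/(N-1)$. The
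set $T$ consists of $NL\le2m$ equally spaced points on each circle $|x|=r_k$.
Since $r_{k+1}-r_k\ge r_k/(2m)$ and $e^{-3/4}/2>1/5$, it is $1/5$-separated
for large $L$. We write $T^L$, $T_j^L$, $G_j^L$ when the dependence on $L$
matters.

\begin{lemma}\label{one}
Let $L\to\infty$ along any sequence.

{\rm (a)} For $0\le k\le D$ we have $x^kG_j\to x^k$ in the norm of $\F_1$.

{\rm (b)} If $u_L$ vanishes on $T\setminus T_j$ and $u_L\to u$ weakly in
$\F_1$, then $u$ is a polynomial of degree at most $D$.

{\rm (c)} If entire functions $u_L$ vanish on $T$ and
$|u_L(x)|\le C(1+|x|)^Ce^{|x|^2/2}$ with $C$ independent of $L$, then
$u_L\to0$ pointwise.
\end{lemma}

\begin{proof}
Put $Q=(N-1)m$, so that $n=QL$. Let $s_1\le\dots\le s_Q$ be the numbers $r_k$,
each repeated $N-1$ times. Then
$$
G_j(x)=\prod_{\nu=1}^Q(1-x^L/c_\nu),\qquad |c_\nu|=s_\nu^L .
$$

(a) The sum $\sum_{\nu\le p}\log(s_\nu/\rho)$ equals $-p(Q-p)/(4Q)$ when $N-1$
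divides $p$, and it is linear between such values of $p$. By convexity it is
at least $-p(Q-p)/(4Q)$ for all $p$. Hence the coefficient $b_p$ of $x^{pL}$
in $G_j$ satisfies
$$
|b_p|\le\binom Qp\rho^{-pL}\exp\Big(\frac{Lp(Q-p)}{4Q}\Big).
$$
Since $\rho^2\ge n/e$, for $1\le p\le Q-1$ we have
$$
\frac{(pL+k)!}{\rho^{2pL}}\lesssim n^{D+1}\Big(\frac pQ\Big)^{pL}
\le n^{D+1}\exp\Big(-\frac{Lp(Q-p)}{Q}\Big).
$$
Therefore
$$
\|b_px^{pL+k}\|\lesssim n^{(D+1)/2}\big(Qe^{-L/8}\big)^{\min(p,Q-p)} .
$$
The sum of these terms tends to zero, because $n$ and $Q$ grow polynomially in
$L$. For the leading term, $|b_Q|=\rho^{-n}$ and
$$
\|b_Qx^{n+k}\|^2=\frac{(n+k)!}{n!\,n^{D+1/2}}\lesssim n^{-1/2}.
$$

(b) Write $u_L=G_jS_L$ with $S_L$ entire. Since $r_m/m\to e^{-1/4}$, on the
circle $|x|=m$ we have, for large $L$,
$$
|G_j(x)|\ge(m/\rho)^n\big(1-(r_m/m)^L\big)^Q\ge\tfrac12(m/\rho)^n .
$$
The mean of $|u_L|^2$ over this circle is at most
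$\|u_L\|^2\max_k n^k/k!=\|u_L\|^2m^{2n}/n!$. So the mean of $|S_L|^2$ is
$\lesssim\rho^{2n}/n!=m^{2D+1}$, and the $k$th Taylor coefficient of $S_L$ is
$O(m^{D+1/2-k})$. By (a), $G_j\to1$ locally uniformly, whence $S_L\to u$
locally uniformly. Thus the coefficients of $u$ with $k>D$ vanish.

(c) Divide $u_L$ by the Blaschke product for the disc $|x|<m$ with zero set
$T$. At a fixed point $x$ the factor corresponding to $\tau$ has modulus
$(|\tau|/m)(1+O(1/m))$, and $\prod_{\tau\in T}|\tau|=\rho^{\#T}$. The maximum
principle and \eqref{stir} give
$$
\log|u_L(x)|\le\frac n2-\frac N{N-1}\cdot\frac n2+O(\sqrt n)\to-\infty .
\qedhere
$$
\end{proof}

\section{Spans of finitely many kernels}

In this section and the next, $d\ge2$ and $\kappa=1/(5d)$. The following
proposition says that a set of kernels can capture prescribed vectors while
remaining orthogonal to small perturbations of other prescribed vectors.

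\begin{proposition}\label{key}
Let $g_1,\dots,g_N\in\F_d$ be linearly independent $(N\ge0)$, let
$V\subset\F_d$ be a finite set orthogonal to all $g_j$, and let $H\subset\F_d$
be a finite-dimensional subspace. For any $\eps,R>0$ there exist a finite
$\kappa$-separated set $X\subset\{|z|>R\}$ and functions $\tilde g_j\in I(X)$
such that
$$
\|\tilde g_j-g_j\|<\eps,\qquad \tilde g_j-g_j\perp H,\qquad
\dist(v,K(X))<\eps\quad(v\in V).
$$
\end{proposition}

\begin{proof}
Adding to the list two vectors orthogonal to $V$ and to the $g_j$, we may
assume that $N\ge2$. Write $z=(x,y)$ with $x\in\C$, $y\in\C^{d-1}$. Denote by
$\Po_D$ and $W_D$ the spaces of polynomials in $y$ and in $z$, respectively,
of degree at most $D$ in each variable.
\smallskip

{\bf Step 1. Polynomials of a special form.}
Polynomials are dense in each affine subspace $g_j+H^\perp$. Choose
polynomials $q_j\in g_j+H^\perp$ close to $g_j$. Take $N$ linearly independent
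polynomials in $y$ which are orthogonal to $H$, and add small multiples of
them to the $q_j$. In this way we arrange that $q_1(0,\cdot),\dots,q_N(0,\cdot)$
are linearly independent. Fix $D_0$ such that all $q_j$ lie in $W_{D_0}$ and
$P_HW_{D_0}=H$, and fix a linear map $J:H\to W_{D_0}$ with $P_HJ=\mathrm{Id}$.

Put $D=D_0+N$ and $\Gamma=\{0,\dots,D\}^{d-1}$. Let $p_j\in\Po_D$ be the
polynomial which equals $1$ at $\alpha_j=(D_0+j,0,\dots,0)$ and $0$ at the
other points of $\Gamma$. A linear combination of the $p_j$ vanishes on
$\{0,\dots,D_0\}^{d-1}$, so it lies in $\Po_{D_0}$ only if it is zero. Hence
there are linear functionals $\ell_j$ on $\Po_D$ such that
$$
\ell_j|_{\Po_{D_0}}=0,\qquad \ell_j(p_i)=\delta_{ij}.
$$
For a small $\eta>0$ put
$$
f_j=q_j+\eta x^Dp_j(y)-\eta JP_H(x^Dp_j),\qquad E=\Span\{f_1,\dots,f_N\}.
$$
Then $P_Hf_j=P_Hg_j$ and $f_j-\eta x^Dp_j\in W_{D_0}$. If the $q_j$ are close
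enough to the $g_j$ and $\eta$ is small enough, then the polynomials
$f_j(0,\cdot)$ are linearly independent and
\begin{equation}\label{close}
\|f_j-g_j\|<\eps/2,\qquad \|P_Ev\|<\eps/2\quad(v\in V).
\end{equation}
All these objects are now fixed.
\smallskip

{\bf Step 2. The functions $\tilde g_j$.}
We use the construction of Section 2, with these $N$ and $D$, for two large
parameters $L$ and $L'$. Put
$$
T=T^L,\quad T_j=T_j^L,\quad G_j=G_j^L,\qquad
Z=T^{L'}\setminus T_1^{L'},\quad \Phi(y)=\prod_{\nu=1}^{d-1}G_1^{L'}(y_\nu).
$$
By Lemma \ref{one}(a), multiplication by $G_j(x)\Phi(y)$, as an operator from
$W_D$ to $\F_d$, tends to the inclusion map as $L,L'\to\infty$. In particular,
the map $c\mapsto P_H[(Jc)G_j\Phi]$ tends to the identity of $H$. So for large
$L,L'$ there are vectors $c_j\in H$, tending to $0$ as $L,L'\to\infty$, such
that the functions
$$
\tilde g_j=f_j^{L,L'}G_j\Phi,\qquad f_j^{L,L'}=f_j+Jc_j,
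$$
satisfy $P_H\tilde g_j=P_Hg_j$. Moreover, $\tilde g_j\to f_j$, and so
$\|\tilde g_j-g_j\|<\eps$ for large $L,L'$.
\smallskip

{\bf Step 3. The set of points.}
Interpolation on $\Gamma$ by elements of $\Po_D$ is uniquely solvable. Fix
$\theta\in(0,1/4)$ such that this remains true when each point of $\Gamma$ is
moved by at most $\theta$.

As $L\to\infty$, the polynomials $f_j^{L,L'}(x,\cdot)/(\eta x^D)$ tend to
$p_j$, uniformly in $x\in T$ and in large $L'$. Apply the Hurwitz theorem on a
complex line through each point of $\Gamma\setminus\{\alpha_j\}$, choosing a
line on which $p_j\not\equiv0$. For large $L,L'$ and $x\in T_j$ we obtain a
set $Y_x$ of zeros of $f_j^{L,L'}(x,\cdot)$, consisting of one point within
distance $\theta$ of each point of $\Gamma\setminus\{\alpha_j\}$. By the
choice of $\theta$, the elements of $\Po_D$ vanishing on any set of this form
constitute a one-dimensional space.

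Let $\mathbb L=\Z+i\Z$ and put $X=X'\cup X''$, where
$$
\begin{aligned}
X'&=\{(x,y): x\in T,\ y\in Y_x\},\\
X''&=\bigcup_{\nu=1}^{d-1}\{(x,y): x\in\mathbb L+\nu/d,\ \ y_\nu\in Z,\ \
y_k\in\mathbb L\ \text{ for }k\ne\nu\}.
\end{aligned}
$$
Each $\tilde g_j$ vanishes on $X$. Indeed, $\Phi$ vanishes on $X''$, the
factor $G_j$ vanishes at the points of $X'$ with $x\notin T_j$, and
$f_j^{L,L'}$ vanishes at those with $x\in T_j$. The sets $X'$ and $X''$ are
$\kappa$-separated. On $X'$ the variable $y$ stays bounded, whereas
$\dist(0,Z)$ and $\dist(0,T)$ tend to infinity. Hence, for large $L,L'$, the
set $X$ is $\kappa$-separated and lies in $\{|z|>R\}$.

It remains to find such $L,L'$ with $\dist(v,K(X))<\eps$ for all $v\in V$,
since $X$ can then be replaced by a finite subset. Assume that there are none.
Then for all large $L,L'$ there is $u_{L,L'}\in I(X)$ with
\begin{equation}\label{contra}
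\|u_{L,L'}\|\le1,\qquad \max_{v\in V}|\langle u_{L,L'},v\rangle|\ge\eps .
\end{equation}
These inequalities pass to weak limits.
\smallskip

{\bf Step 4. The limit $L'\to\infty$.}
Fix $L$. Along a subsequence, $u_{L,L'}$ tends weakly to some $u_L$, the
polynomials $f_j^{L,L'}$ tend to some $f_j^L$, and the points of the sets
$Y_x$ converge. Note that $f_j^L-f_j\in W_{D_0}$ and $f_j^L\to f_j$ as
$L\to\infty$. In particular,
\begin{equation}\label{ell}
\ell_j\big(f_i^L(x,\cdot)\big)=\eta x^D\delta_{ij}.
\end{equation}

Any translate of $\mathbb L$ is a uniqueness set for $\F_1$, by Jensen's
formula. Applying this in one variable at a time, we see that $u_{L,L'}$
vanishes on the hyperplanes $y_\nu=\tau$, $\tau\in Z$. Now fix all variables
except $y_\nu$ and use Lemma \ref{one}(b). It follows that
$u_L(x,\cdot)\in\Po_D$ for every $x\in\C$.

For $x\in T_j$, both $u_L(x,\cdot)$ and the nonzero polynomial
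$f_j^L(x,\cdot)$ vanish on the limit of the sets $Y_x$. Consequently,
\begin{equation}\label{line}
u_L(x,\cdot)\in\C\,f_j^L(x,\cdot),\qquad x\in T_j .
\end{equation}

{\bf Step 5. The limit $L\to\infty$.}
The functions $a_j^L(x)=\ell_j(u_L(x,\cdot))$ are bounded in $\F_1$. By
\eqref{ell} and \eqref{line}, $a_j^L$ vanishes on $T\setminus T_j$, that is,
it is divisible by the generating polynomial $G_j$. For the same reason,
$$
\eta x^Du_L(x,y)-\sum_{j=1}^Na_j^L(x)f_j^L(x,y)=0,\qquad x\in T .
$$
Pass to a subsequence along which $u_L\to u$ and $a_j^L\to a_j$ weakly. By
Lemma \ref{one}(b), each $a_j$ is a polynomial of degree at most $D$. Lemma
\ref{one}(c), applied for each fixed $y$, gives
$$
\eta x^Du(x,y)=\sum_{j=1}^Na_j(x)f_j(x,y).
$$
Every $a_j$ is divisible by $x^D$. Otherwise the lowest power of $x$ occurring
in $a_1,\dots,a_N$ would give a nontrivial linear relation between the
$f_j(0,\cdot)$. Thus each $a_j$ is a constant multiple of $x^D$, and $u\in E$.
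Since $\|u\|\le1$, \eqref{close} gives $|\langle u,v\rangle|<\eps/2$ for all
$v\in V$. This contradicts \eqref{contra}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
Let $K\subset\F_d$ be a closed subspace. Choose orthonormal bases $\{v_j\}$ of
$K$ and $\{g_j\}$ of $K^\perp$. Apply Proposition \ref{key} to the vectors
$v_j$, $g_j$ with $j\le n$, taking $H=\{0\}$, $\eps=1/n$ and $R=n$. For the
resulting sets $X_n$ we have $P_{K(X_n)}v_j\to v_j$ and $P_{K(X_n)}g_j\to0$
for each $j$. Hence $P_{K(X_n)}\to P_K$ strongly.
\end{proof}

\begin{remark}\label{dimone}
{\rm In $\F_1$ the projections $P_{I(X_n)}$ cannot converge strongly to the
projection onto $\Span\{1,z^2\}$. Otherwise $1$ and $z^2$ would be limits of
elements of $I(X_n)$. The first fact shows that, for large $n$, $X_n$ avoids a
fixed neighborhood of $0$. The second gives $f_n\in I(X_n)$, $f_n\to z^2$,
with zeros $w_n\to0$. Then $f_n/(z-w_n)\in I(X_n)$ tends weakly to $z$, which
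is impossible.}
\end{remark}

\section{Proof of Theorems \ref{main1} and \ref{main2}}

We build the systems by induction. A {\it configuration} consists of
\begin{itemize}
\item a finite $\kappa$-separated set $\Lambda\subset\C^d$, split into
disjoint parts $\Lambda'$ and $\Lambda''$;
\item functions $g_\lambda\in\F_d$, $\lambda\in\Lambda$, with
$g_\lambda(\mu)=\delta_{\lambda\mu}$ for $\mu\in\Lambda$;
\item a finite-dimensional subspace $M$ orthogonal to all $g_\lambda$;
\item a finite list of functions $h_i\in I(\Lambda')$ orthogonal to all
$g_\lambda$ with $\lambda\in\Lambda''$.
\end{itemize}
An {\it $\eps$-extension} is a configuration in which $\Lambda'$ and
$\Lambda''$ may be larger, $M$ is the same, and each of the old functions
$g_\lambda$, $h_i$ is changed by less than $\eps$ in norm.

\begin{lemma}\label{ext}
Let a configuration and $\eps>0$ be given.

{\rm (A)} For any $e\in\F_d$ there is an $\eps$-extension in which
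$\dist(e,K(\Lambda))<\eps$.

{\rm (B)} For any $u\in M^\perp$ there is an $\eps$-extension in which
$\dist(u,\Span\{g_\lambda\})<\eps$.
\end{lemma}

\begin{proof}
(A) The vector $v=e-\sum_{\lambda\in\Lambda}\langle e,g_\lambda\rangle k_\lambda$
is orthogonal to all $g_\lambda$. Put $H=M+\Span\{h_i\}+K(\Lambda)$. Distinct
kernels are linearly independent and $\dim H<\infty$. So there is a finite set
$Z\supset\Lambda$ such that every finite combination of kernels lying in $H$
involves only points of $Z$.

Apply Proposition \ref{key} to $\{g_\lambda\}$, $V=\{v\}$ and $H$, with $R$ so
large that $Z\subset\{|z|\le R-1\}$. Add the resulting set $X$ to $\Lambda''$
and replace $g_\lambda$ by $\tilde g_\lambda$. Since
$\tilde g_\lambda-g_\lambda\perp H$, all previous relations are preserved.
Since $K(X)\cap H=\{0\}$, for each $\mu\in X$ there is $g_\mu\perp H$ with
$g_\mu(\mu')=\delta_{\mu\mu'}$, $\mu'\in X$. This is the required extension.
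\smallskip

(B) The function $u_0=u-\sum_{\lambda\in\Lambda}u(\lambda)g_\lambda$ vanishes
on $\Lambda$ and is orthogonal to $M$. If $u_0=0$, there is nothing to prove.
Otherwise take a point $\mu$ with $u_0(\mu)\ne0$ and $|\mu|$ large. Let $H$ be
the span of $M$ and all $h_i$, $g_\lambda$, $k_\lambda$, and put
$p=P_{H^\perp}k_\mu$. The normalized kernels tend weakly to zero as
$|\mu|\to\infty$. Hence $\|p\|/\|k_\mu\|\to1$, and $|f(\mu)|/\|p\|\to0$ for
each $f\in\F_d$.

Choose $q$ orthogonal to $H$ and to $k_\mu$, with $\|q\|=\|p\|$. The functions
$\phi_\pm=(p\pm q)/\|p\|^2$ are orthogonal to $H$ and to each other, and
$$
\phi_\pm(\mu)=1,\qquad \|\phi_\pm\|=\sqrt2/\|p\|.
$$
Replace $g_\lambda$ by $g_\lambda-g_\lambda(\mu)\phi_+$ and $h_i$ by
$h_i-h_i(\mu)\phi_-$. Add $\mu$ to $\Lambda'$ and put $g_\mu=u_0/u_0(\mu)$.
The products $\langle g_\lambda,h_i\rangle$ for the old $\lambda$ are
unchanged, and we obtain a configuration. The changes tend to zero as
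$|\mu|\to\infty$. Finally, $u=u_0(\mu)g_\mu+\sum u(\lambda)g_\lambda$ with the
old $g_\lambda$, so $u$ is as close to the new span as we wish.
\end{proof}

We need one more operation.
\smallskip

(C) Take a unit vector orthogonal to $M$ and to all $h_i$, $g_\lambda$,
$k_\lambda$ ($\lambda\in\Lambda$). Adjoin it either to $M$ or to the list
$\{h_i\}$. In both cases we obtain a configuration.

\begin{proof}[Proof of Theorems \ref{main1} and \ref{main2}]
Start with $\Lambda=\emptyset$ and the empty list $\{h_i\}$, and proceed in
rounds. In the $k$th round we apply (A) to the $k$th term of a dense sequence
in $\F_d$, with accuracy $1/k$. When (B) is used, $M$ is fixed throughout, and
we apply (B) to the $k$th term of a dense sequence in $M^\perp$, again with
accuracy $1/k$.

At any moment, the approximations already achieved by (B), and the linear
independence of the current $h_i$, are finitely many open conditions on
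finitely many functions. We take the successive values of $\eps$ summable and
so rapidly decreasing that each of these conditions persists in the limit.

The union $\Lambda$ of the sets constructed is $\kappa$-separated, and each
$g_\lambda$ and $h_i$ converges in norm. The limits satisfy all the relations
in the definition of a configuration. So $\{k_\lambda\}_{\lambda\in\Lambda}$
is minimal, it is complete by (A), and $\{g_\lambda\}$ is its biorthogonal
system. It remains to specify the operations used in each round.

For a given finite-dimensional $M$, use (A) and (B). The closed span of
$\{g_\lambda\}$ is then exactly $M^\perp$. For an infinite-dimensional
complement, use (A) and (C), enlarging $M$ each time. This proves Theorem
\ref{main1}.

For Theorem \ref{main2} take $M=\{0\}$ and use (A), (B) and (C), enlarging the
list $\{h_i\}$ each time. By (B), the system $\{g_\lambda\}$ is complete. The
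infinitely many linearly independent functions $h_i$ are orthogonal to
$k_\lambda$ for $\lambda\in\Lambda'$ and to $g_\lambda$ for
$\lambda\in\Lambda''$.
\end{proof}

\section{Unboundedness of the biorthogonal system}

Let $A$ be multiplication by $t_1$ and let $B=(2\pi i)^{-1}\partial/\partial t_1$.
For $\lambda=(x,\xi)$ write $x_\lambda=x_1$, $\xi_\lambda=\xi_1$. Then
\begin{equation}\label{comm}
(A-x_\lambda)\pi(\lambda)=\pi(\lambda)A,\qquad
(B-\xi_\lambda)\pi(\lambda)=\pi(\lambda)B,\qquad BA-AB=(2\pi i)^{-1}.
\end{equation}
Denote by $\mathcal W$ the space of functions on $\R^{2d}$ with
$\|F\|_{\mathcal W}=\sum_{k\in\Z^{2d}}\sup_{k+[0,1]^{2d}}|F|<\infty$. We use
the following standard fact \cite[Theorem 12.2.1]{G}: under \eqref{loc}, the
function $(1+|w|)\langle\psi,\pi(w)f\rangle$ belongs to $\mathcal W$ for every
Schwartz function $f$. Taking $f=\varphi,A\varphi,B\varphi$ and using
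\eqref{comm}, we get $A\psi,B\psi\in L^2$ and
$$
\Omega(w):=(1+|w|)|\langle\pi(w)\varphi,\psi\rangle|
+|\langle\pi(w)\varphi,A\psi\rangle|+|\langle\pi(w)\varphi,B\psi\rangle|
\in\mathcal W .
$$

\begin{proof}[Proof of Theorem \ref{main4}]
The coordinate functionals of a Schauder basis whose elements have equal norms
are bounded, so it suffices to prove the first assertion. Assume that
$\psi_\lambda=\pi(\lambda)\psi$ form an exact system with
$\|\gamma_\lambda\|\lesssim1$. Implicit constants below do not depend on
$\lambda$, $\mu$, $\eps$, $R$.
\smallskip

{\bf Step 1. The interpolation formula.}
For $\mu\ne\lambda$ and any $c\in\C$ we have
$1=|\langle\psi_\lambda-c\psi_\mu,\gamma_\lambda\rangle|
\lesssim\|\psi_\lambda-c\psi_\mu\|$. By the strong continuity of $\pi$, the
set $\Lambda$ is separated. The Schur test then gives, for
$0\le\omega\in\mathcal W$,
\begin{equation}\label{schur}
\sum_{\mu\in\Lambda}\Big(\int|F(w)|\,\omega(w-\mu)\,dw\Big)^2
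\lesssim\|\omega\|_{\mathcal W}^2\|F\|_2^2 .
\end{equation}
If $f$ is a Schwartz function, then $\sum_\mu|\langle f,\psi_\mu\rangle|<\infty$
and
\begin{equation}\label{expand}
f=\sum_{\mu\in\Lambda}\langle f,\psi_\mu\rangle\gamma_\mu ,
\end{equation}
because the difference of the two sides is orthogonal to every $\psi_\mu$.

Put $F_\lambda(w)=\langle\gamma_\lambda,\pi(w)\varphi\rangle$. The norms of
$F_\lambda$ in $L^2$ and $L^\infty$ are at most $\|\gamma_\lambda\|$, and
$\gamma_\lambda=\int F_\lambda(w)\pi(w)\varphi\,dw$ weakly. Define
$$
a_{\lambda\mu}=\langle\gamma_\lambda,\pi(\mu)A\psi\rangle,\qquad
b_{\lambda\mu}=\langle\gamma_\lambda,\pi(\mu)B\psi\rangle,\qquad
c_{\lambda\mu}=|a_{\lambda\mu}|+|b_{\lambda\mu}| .
$$
By \eqref{schur} with $\omega=\Omega$,
\begin{equation}\label{rows}
\sum_{\mu}c_{\lambda\mu}^2\lesssim1,\qquad \lambda\in\Lambda .
\end{equation}

{\bf Step 2. Localization.}
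For $0<\eps<1$ put
$$
\chi(w)=\big(1-\eps\log(1+|w|)\big)_+,\qquad \tau(w)=\min\big(1,\eps(1+|w|)\big).
$$
The function $\chi$ is even, vanishes for $|w|\ge e^{1/\eps}$, and satisfies
\begin{equation}\label{chi}
|\chi(w)-\chi(w')|\le\tau(w-w'),\qquad
|w'|\,|\chi(w)-\chi(w')|\le2|w-w'|\,\tau(w-w').
\end{equation}
The second inequality follows from the first if $|w'|\le2|w-w'|$, and from the
bound $|\nabla\chi(w)|\le\eps/(1+|w|)$ otherwise. By dominated convergence,
$\delta:=\|\tau\Omega\|_{\mathcal W}\to0$ as $\eps\to0$.

Consider the Schwartz functions
$f_\lambda=\int\chi(w-\lambda)F_\lambda(w)\pi(w)\varphi\,dw$. For $h\in L^2$
put
$$
\begin{aligned}
r^h_{\lambda\mu}&=\langle f_\lambda,\pi(\mu)h\rangle
-\chi(\mu-\lambda)\langle\gamma_\lambda,\pi(\mu)h\rangle\\
&=\int\big(\chi(w-\lambda)-\chi(\mu-\lambda)\big)F_\lambda(w)
\langle\pi(w)\varphi,\pi(\mu)h\rangle\,dw,
\end{aligned}
$$
and let $r_{\lambda\mu}=(1+|\mu-\lambda|)|r^\psi_{\lambda\mu}|
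+|r^{A\psi}_{\lambda\mu}|+|r^{B\psi}_{\lambda\mu}|$. By \eqref{chi},
$$
r_{\lambda\mu}\lesssim\int|F_\lambda(w)|\,(\tau\Omega)(w-\mu)\,dw .
$$
If $|\mu-\lambda|>e^{1/\eps}$, the integration may be restricted to
$|w-\lambda|\le e^{1/\eps}$. Using \eqref{schur} and the fact that
$\Omega\in\mathcal W$, we find $\ell=\ell(\eps)>e^{1/\eps}$ such that, for all
$\lambda$,
\begin{equation}\label{err}
\sum_\mu r_{\lambda\mu}^2\lesssim\delta^2,\qquad
\sum_{\mu:\,|\mu-\lambda|>\ell}r_{\lambda\mu}\le\delta .
\end{equation}

{\bf Step 3. The commutator.}
The functions $(A-x_\lambda)f_\lambda$ and $(B-\xi_\lambda)f_\lambda$ serve as
localized substitutes for a generating function. We expand them by
\eqref{expand}. By \eqref{comm} and biorthogonality,
$$
\langle(A-x_\lambda)f_\lambda,\psi_\mu\rangle
=(x_\mu-x_\lambda)\langle f_\lambda,\psi_\mu\rangle
+\langle f_\lambda,\pi(\mu)A\psi\rangle
=\chi(\mu-\lambda)a_{\lambda\mu}+O(r_{\lambda\mu}).
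$$
Hence
$$
\langle(A-x_\lambda)f_\lambda,\pi(\lambda)B\psi\rangle
=\sum_\mu\big(\chi(\mu-\lambda)a_{\lambda\mu}+O(r_{\lambda\mu})\big)b_{\mu\lambda},
$$
and in the same way
$$
\langle(B-\xi_\lambda)f_\lambda,\pi(\lambda)A\psi\rangle
=\sum_\mu\big(\chi(\mu-\lambda)b_{\lambda\mu}+O(r_{\lambda\mu})\big)a_{\mu\lambda}.
$$
By \eqref{comm}, the difference of the left-hand sides is
$(2\pi i)^{-1}\langle f_\lambda,\psi_\lambda\rangle=(2\pi i)^{-1}+O(\delta)$.
Thus, for every $\lambda\in\Lambda$,
\begin{equation}\label{main}
\frac1{2\pi i}=\sum_\mu\chi(\mu-\lambda)
(a_{\lambda\mu}b_{\mu\lambda}-b_{\lambda\mu}a_{\mu\lambda})
+O\Big(\delta+\sum_\mu r_{\lambda\mu}c_{\mu\lambda}\Big).
\end{equation}

{\bf Step 4. Averaging.}
Let $Q=\Lambda\cap\{|w|\le R\}$ and $Q^+=\Lambda\cap\{|w|\le R+\ell\}$. Since
$\#Q$ grows at most polynomially in $R$, we can choose $R$ such that
$Q\ne\emptyset$ and $\#Q^+\le(1+\delta^2)\#Q$. Sum \eqref{main} over
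$\lambda\in Q$.

The terms of the first sum are antisymmetric in $\lambda,\mu$, so those with
$\mu\in Q$ cancel. Those with $\mu\notin Q^+$ vanish. By the Cauchy--Schwarz
inequality and \eqref{rows}, the remaining terms contribute
$$
\lesssim\sum_{\lambda\in Q}\sum_{\mu\in Q^+\setminus Q}c_{\lambda\mu}c_{\mu\lambda}
\lesssim(\#Q)^{1/2}\big(\#(Q^+\setminus Q)\big)^{1/2}\le\delta\,\#Q .
$$
For the error term, \eqref{rows} and \eqref{err} give
$$
\sum_{\lambda\in Q}\sum_{\mu\in Q^+}r_{\lambda\mu}c_{\mu\lambda}
\lesssim\delta(\#Q)^{1/2}(\#Q^+)^{1/2},\qquad
\sum_{\lambda\in Q}\sum_{\mu\notin Q^+}r_{\lambda\mu}c_{\mu\lambda}
\lesssim\delta\,\#Q .
$$
We conclude that $\#Q\lesssim\delta\,\#Q$, which is false for small $\eps$.
\end{proof}

\begin{remark}\label{sharp}
{\rm The power of the weight in \eqref{loc} cannot be lowered. This is seen
from lattice examples of the type considered in \cite{DJ,NO}. Let $d=1$ and
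$0\le s<\alpha<1$, and let $\mathcal Z$ be the Zak transform
\cite[Chapter 8]{G}. The smooth function $\mathcal Z\varphi$ has a single,
nondegenerate zero in the unit square. Define $\psi$ by
$\mathcal Z\psi=\mathcal Z\varphi\,|\mathcal Z\varphi|^{\alpha-1}$. Then
$1/\mathcal Z\psi$ is locally square integrable, so $\G(\psi,\Z^2)$ is exact
and all $\gamma_\lambda$ have the same norm.

For $w\in[0,1]^2$, the numbers $|\langle\psi,\pi(k+w)\varphi\rangle|$,
$k\in\Z^2$, are the moduli of the Fourier coefficients of
$\mathcal Z\psi\cdot\overline{\mathcal Z\pi(w)\varphi}$. The derivatives of
order $j$ of this periodic function are $O(r^{\alpha-j})$, uniformly in $w$,
where $r$ is the distance to the zero. So the coefficients are
$O(|k|^{-2-\alpha})$, and \eqref{loc} holds with the weight $(1+|w|)^s$.
Tensor products give examples for all $d$.}
\end{remark}

\end{document}
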